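\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\im}{\mathbf{i}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathsf T}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}
\title{Adjacent levels of $\beta$--Jacobi corners processes via Dirichlet weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Gorin and Zhang stating that the difference of two adjacent levels of the $\beta$--Jacobi corners process has Gaussian global fluctuations, described by the derivative of the Gaussian Free Field. The proof rests on a closed recursion for the power sums of the particles, driven by Dirichlet weights.
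\end{abstract}

\tableofcontents

\section{Introduction}

Let $x^N_1<\dots<x^N_N$ be the eigenvalues of the $N\times N$ corner of a large random Hermitian matrix. When both $f$ and $N$ vary, the centered linear statistics $\sum_i f(x^N_i)$ encode a two--dimensional random field. Borodin \cite{Bo} showed that for Wigner matrices this field converges to a pullback of the Gaussian Free Field. Borodin and Gorin \cite{BG} proved the same for the $\beta$--Jacobi corners process, a multilevel version of the Jacobi ensemble which exists for every $\beta>0$.

A finer question concerns the increment from one level to the next,
\begin{equation}\label{eq:incr}
\sum_i f(x^N_i)-\sum_i f(x^{N-1}_i).
\end{equation}
Its Law of Large Numbers goes back to Kerov \cite{Ke} and Bufetov \cite{Bu}. Its fluctuations were found by Erd\H{o}s--Schr\"oder \cite{ES} and Sodin \cite{So} for Wigner matrices, and by Dimitrov--Knizel \cite{DK} for discrete $\beta$--corners processes.

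For the $\beta$--Jacobi corners process with parameters of order $L$, Gorin and Zhang \cite{GZ} discovered two regimes. A single increment \eqref{eq:incr} has Gaussian fluctuations of order $L^{-1/2}$, asymptotically independent for different levels. An average of increments over a macroscopic range of levels has Gaussian fluctuations of order $L^{-1}$. Both limits are versions of the derivative of the Gaussian Free Field. Their proof, the only one we know of, realizes the process as a limit of Macdonald processes and uses operators from the shuffle algebra to write all joint moments as nested contour integrals. It then bounds cumulants by a graph expansion, and reduces the dimension of the integrals by special identities.

\bigskip

In this text we prove these theorems directly from the densities that define the process. Given level $N$, the next level is the set of zeros of a rational function with Dirichlet distributed residues. Consequently, the vector $p(N)$ of the first $K$ power sums (shifted by constants) obeys an exact recursion
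\[
p(N+1)=p(N)+\Phi\bigl(p(N)/T_N+\xi_N\bigr).
\]
Here $\Phi$ is a fixed polynomial map of $\R^K$, $T_N$ is a deterministic number of order $L$, and $\xi_N$ is a martingale difference of order $L^{-1/2}$. After Taylor expansion, the centered increment is the sum of a noise term of order $L^{-1/2}$ and a linear drift of order $L^{-1}$. One increment sees only the noise, while in a sum of order $L$ increments the two terms are comparable. This explains the two regimes. Gaussianity comes from the characteristic function of the Gamma distribution, and one change of variables solves the linearized recursion and gives the covariances in their final form.

The argument uses no symmetric function theory and no asymptotic result of \cite{GZ} or \cite{BG}. The Central Limit Theorem of \cite{BG} for power sums is reproved along the way. The weights in the averages may be taken in $L^2$, where \cite{GZ} has $L^\infty$. We do not recover the exact moment formulas or the decay rates of higher cumulants, which are the tools of \cite{GZ}.

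\bigskip

The ingredients have earlier sources. The Dirichlet description of interlacing densities is due to Dixon \cite{Di} and Anderson \cite{An}, and Forrester and Rains \cite{FR} used it to generate Jacobi ensembles recursively. Bao and Xu \cite{BX} recently applied recursions of this type at the edge of the Gaussian $\beta$--corners process. The map $\Phi$ is a form of the Markov--Krein correspondence \cite{Ke}. For one pair of levels this correspondence was used in \cite{So} to study fluctuations, and in \cite{FH} to prove a Law of Large Numbers. The strategy of splitting a one--step transition into a drift and a martingale, and then integrating along characteristics, was used for lozenge tilings by Huang \cite{Hu} and Gorin--Huang \cite{GH}. There the splitting comes from dynamical loop equations, whereas here it follows from Taylor's formula for a polynomial.

\section{Background and setup}

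\subsection{$\beta$--Jacobi corners process}

Fix $\theta=\beta/2>0$, a real $\alpha>0$ and an integer $M\ge1$. We write $\Delta(x)=\prod_{i<j}(x_j-x_i)$.

\begin{defn}[\cite{BG}, {\cite[Section 2.1]{GZ}}]
The \emph{$\beta$--Jacobi corners process} is a Markov chain $x^1,x^2,\dots$, where $x^N$ is an increasing sequence of $\min(N,M)$ points of $(0,1)$, and $x^N_1<x^{N-1}_1<x^N_2<\cdots$. The density of $x^N$ is a constant times
\begin{equation}\label{eq:marg}
\Delta(x^N)^{2\theta}\prod_j (x^N_j)^{\theta\alpha-1}(1-x^N_j)^{\theta(|M-N|+1)-1}.
\end{equation}
The conditional density of $x^{N-1}$ given $x^N$ is a constant (not depending on $x^N$) times
\begin{equation}\label{eq:back}
\Delta(x^{N-1})\,\Delta(x^N)^{1-2\theta}\prod_{i,j}|x^N_j-x^{N-1}_i|^{\theta-1}\prod_j (x^N_j)^{(N-1)\theta}\prod_i (x^{N-1}_i)^{-N\theta},
\end{equation}
with the additional factor $\prod_i(1-x^{N-1}_i)^{\theta(N-M)-1}(1-x^N_i)^{1-\theta(N-M+1)}$ when $N>M$.
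\end{defn}

We let $x^0$ be empty. For $k\ge 1$ our observables are
\[
\mathfrak P_k(N)=\sum_i (x^N_i)^k+(N-M)_+,\qquad
\mathfrak D_k(N)=\mathfrak P_k(N)-\mathfrak P_k(N-1),\qquad \mathfrak D_k(0)=0.
\]
Centering is denoted by $Y^\circ=Y-\E Y$. Throughout the text $\theta$ is fixed, and
\begin{equation}\label{eq:regime}
L\to\infty,\qquad \alpha/L\to\hat\alpha>0,\qquad M/L\to\hat M>0.
\end{equation}
All limits are expressed through the rational function
\[
X_y(v)=\frac{v}{v+y}\cdot\frac{v-\hat\alpha}{v-a},\qquad\text{where } a=\hat\alpha+\hat M,\quad y\ge0.
\]

\subsection{Pullback of the Gaussian Free Field}

The Gaussian Free Field $\mathcal G$ in the upper half--plane $\mathbb H$ is the centered generalized Gaussian field with covariance kernel
\[
\mathsf g(v_1,v_2)=-\frac1{2\pi}\log\left|\frac{v_1-v_2}{v_1-\bar v_2}\right|.
\]
Let $D$ be the set of $(u,y)\in\R\times\R_{>0}$ for which the equation $X_y(v)=u$ has a root in $\mathbb H$, and let $\Omega(u,y)$ be this root. The equation is quadratic with discriminant $(\hat\alpha+u(y-a))^2-4u(1-u)ya$, so $0<u<1$ on $D$. These are the domain and the map of \cite[Section 2.3]{GZ}.

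We set $\mathcal K=(\pi\theta)^{-1/2}\,\mathcal G\circ\Omega$ on $D$ and $\mathcal K=0$ elsewhere. The prefactor is that of \cite{BG}, and it is implicit in the covariance formulas of \cite{GZ}. The pairings
\[
\mathcal K_k(y)=\int_0^1u^k\,\mathcal K(u,y)\,du,\qquad k\ge0,\quad y>0,
\]
form a centered Gaussian family, whose covariances are the corresponding integrals of the kernel. For $g\in C^\infty([0,G])$ with $g(G)=0$, the $y$--derivative of $\mathcal K$ is represented by
\begin{equation}\label{eq:Z}
\mathfrak Z_{g,k}=\int_0^G g'(y)\,\mathcal K_k(y)\,dy.
\end{equation}

\section{Main results}

All statements refer to the regime \eqref{eq:regime}. Contours are positively oriented and do not enclose $a$. For $k,l\ge1$, $y\ge 0$ and $0\le y_1\le y_2$, define
\begin{align}
\Sigma_{kl}(y)&=-\frac{kl}{k+l}\cdot\frac{\theta^{-1}}{2\pi\im}\oint\frac{X_y(v)^{k+l}}{(v+y)^2}\,dv,\label{eq:Sigma}\\
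C_{kl}(y_1,y_2)&=\frac{\theta^{-1}}{(2\pi\im)^2}\oint\!\!\oint\frac{X_{y_1}(v_1)^kX_{y_2}(v_2)^l}{(v_1-v_2)^2}\,dv_1dv_2,\label{eq:C}\\
R_{kl}(y_1,y_2)&=\frac{kl\,\theta^{-1}}{(2\pi\im)^2}\oint\!\!\oint\frac{X_{y_1}(v_1)^kX_{y_2}(v_2)^l}{(v_1-v_2)^2(v_1+y_1)(v_2+y_2)}\,dv_1dv_2.\label{eq:R}
\end{align}
The contour of $v$ encloses $-y$, that of $v_1$ encloses $-y_1$, and that of $v_2$ encloses $-y_2$ and the contour of $v_1$. Note that $R_{kl}=\partial_{y_1}\partial_{y_2}C_{kl}$.

We begin with the Law of Large Numbers.

\begin{theorem}\label{thm:lln}
If $N\ge1$ and $N/L\to\hat N$, then the variance of $\mathfrak D_k(N)$ is $O(L^{-1})$, and
\[
\lim_{L\to\infty}\E\,\mathfrak D_k(N)=\frac1{2\pi\im}\oint\frac{X_{\hat N}(v)^k}{v+\hat N}\,dv,
\]
where the contour encloses $-\hat N$.
\end{theorem}

The two Central Limit Theorems treat individual increments and their averages.

\begin{theorem}\label{thm:clt1}
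Fix positive integers $k_1,\dots,k_h$ and $k'_1,\dots,k'_{h'}$. Let the levels $N_i,N'_i\ge1$ satisfy $N_i/L\to\hat N_i$ and $N'_i/L\to\hat N'_i$, and let each $\one_{N_i=N_j}$ be constant for large $L$. Then the vectors
\[
\bigl(L^{1/2}\,\mathfrak D^\circ_{k_i}(N_i)\bigr)_{i=1}^h\qquad\text{and}\qquad\bigl(\mathfrak P^\circ_{k'_i}(N'_i)\bigr)_{i=1}^{h'}
\]
converge jointly in distribution to two independent centered Gaussian vectors. The first has covariances $\one_{N_i=N_j}\Sigma_{k_ik_j}(\hat N_i)$. The second has covariances $C_{k'_ik'_j}(\hat N'_i,\hat N'_j)$ for $\hat N'_i\le\hat N'_j$.
\end{theorem}

\begin{theorem}\label{thm:clt2}
Fix $G>0$, positive integers $k_1,\dots,k_h$, and $g_1,\dots,g_h\in L^2([0,G])$. Then
\[
\left(L\int_0^G g_i(y)\,\mathfrak D^\circ_{k_i}(\lfloor Ly\rfloor)\,dy\right)_{i=1}^h
\]
converges in distribution to a centered Gaussian vector with covariances
\begin{multline}\label{eq:cov2}
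\iint_{0\le y_1<y_2\le G}\Bigl(g_i(y_1)g_j(y_2)R_{k_ik_j}(y_1,y_2)+g_j(y_1)g_i(y_2)R_{k_jk_i}(y_1,y_2)\Bigr)dy_1dy_2\\
+\int_0^G g_i(y)g_j(y)\,\Sigma_{k_ik_j}(y)\,dy.
\end{multline}
\end{theorem}

To state the link with the Gaussian Free Field, let $\mathcal H_L(u,y)$ be the number of points of $x^{\lfloor Ly\rfloor}$ below $u$ (zero if $Ly<1$), and put $\mathcal W_L(u,y)=L\bigl(\mathcal H_L(u,y)-\mathcal H_L(u,y-L^{-1})\bigr)$. In the next two theorems $k_i$ and $k'_i$ are nonnegative integers.

\begin{theorem}\label{thm:gff1}
For positive reals $\hat N_i$ and $\hat N'_i$, the vectors
\[
\left(L^{-1/2}\int_0^1u^{k_i}\,\mathcal W^\circ_L(u,\hat N_i)\,du\right)_{i=1}^h\qquad\text{and}\qquad\left(\int_0^1u^{k'_i}\,\mathcal H^\circ_L(u,\hat N'_i)\,du\right)_{i=1}^{h'}
\]
converge jointly in distribution to two independent Gaussian vectors. The law of the first is the weak limit of $\delta^{-1/2}\bigl(\mathcal K_{k_i}(\hat N_i+\delta)-\mathcal K_{k_i}(\hat N_i)\bigr)_{i=1}^h$ as $\delta\downarrow0$. The second is distributed as $\bigl(\mathcal K_{k'_i}(\hat N'_i)\bigr)_{i=1}^{h'}$.
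\end{theorem}

\begin{theorem}\label{thm:gff2}
The map $g\mapsto\mathfrak Z_{g,k}$ extends by mean square continuity to $L^2([0,G])$. Let $g_1,\dots,g_h\in L^2([0,G])$, and let $\tilde g_1,\dots,\tilde g_{h'}$ be Lipschitz functions on $[0,G]$. Then
\[
\left(\int_0^G\!\!\int_0^1u^{k_i}g_i(y)\,\mathcal W^\circ_L(u,y)\,du\,dy\right)_{i=1}^h\quad\text{and}\quad
\left(-\int_0^G\!\!\int_0^1u^{k'_i}\tilde g'_i(y)\,\mathcal H^\circ_L(u,y)\,du\,dy\right)_{i=1}^{h'}
\]
converge jointly in distribution to $(\mathfrak Z_{g_i,k_i})_{i=1}^h$ and $(\mathfrak Z_{\tilde g_i-\tilde g_i(G),k'_i})_{i=1}^{h'}$.
\end{theorem}

\begin{rem}
These are Theorems 3.1, 3.7, 3.9, 3.13 and 3.18 of \cite{GZ}, with $L^2$ in place of $L^\infty$ and with two points made explicit. First, the indicator in Theorem \ref{thm:clt1} is written there as $\one_{\hat N_i=\hat N_j}$. This presumes that levels with equal limits coincide, since distinct levels decorrelate even when they are neighbors (compare \cite[Section 6.1]{GZ}). Second, the last vector in Theorem \ref{thm:gff2} does not change when a constant is added to $\tilde g_i$, so its limit must involve the normalization $\tilde g_i(G)=0$. In \cite{GZ} this normalization is made inside the proof.
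\end{rem}

\subsection*{Organization of remaining text}

Section \ref{sec:dyn} derives the recursion. Section \ref{sec:lln} solves its deterministic limit and proves Theorem \ref{thm:lln}. Section \ref{sec:clt} linearizes around this solution and proves Theorems \ref{thm:clt1} and \ref{thm:clt2}. Section \ref{sec:gff} deduces Theorems \ref{thm:gff1} and \ref{thm:gff2}.

From now on we fix arbitrarily large $K$ and $G$. Sequences indexed by $k\ge1$ are truncated to their first $K$ entries when used as vectors. All estimates are uniform in $0\le N\le GL$. We write $O_q(\epsilon)$ for a random variable whose $L^q$ norm is $O(\epsilon)$, while a plain $O(\epsilon)$ is a deterministic bound.

\section{Discrete dynamics of moments}\label{sec:dyn}

\subsection{Transition to the next level}

Put $T_N=\alpha+M+N$ and introduce the probability measure
\[
\mu_N=\frac1{T_N}\Bigl((\alpha+N)\,\delta_0+\sum_i\delta_{x^N_i}+(M-N)_+\,\delta_1\Bigr).
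\]
Let $m(N)=(m_k(N))_{k\ge1}$ be its moments, and let $p(N)=T_N\,m(N)$. Then $p_k(N)=\mathfrak P_k(N)+M-N$, so that
\begin{equation}\label{eq:dict}
p_k(0)=M,\qquad \mathfrak P_k^\circ(N)=p_k^\circ(N),\qquad \mathfrak D_k(N+1)=1+p_k(N+1)-p_k(N).
\end{equation}
To a sequence $q$ we attach the series $\langle q\rangle(z)=\sum_{k\ge1}q_kz^k/k$. Define a map $\Phi$ by
\begin{equation}\label{eq:Phi}
\langle\Phi(m)\rangle(z)=-\log\Bigl(1+\sum_{k\ge1}m_kz^k\Bigr).
\end{equation}
Its $k$th component is a polynomial in $m_1,\dots,m_k$, so $\Phi$ acts on $\R^K$.

Recall that the Dirichlet distribution with parameters $\kappa_0,\dots,\kappa_n>0$ has density proportional to $\prod_iw_i^{\kappa_i-1}$ on the simplex $\{w_i>0,\ \sum_i w_i=1\}$. The next proof is the change of variables of Dixon and Anderson.

\begin{prop}\label{prop:step}
For each $N\ge0$ there is a probability measure $\nu_N$ on the atoms of $\mu_N$, determined by $x^N$ and $x^{N+1}$, with the following properties. Given $x^1,\dots,x^N$, its weights are Dirichlet distributed, and their parameters are the weights of $\theta T_N\mu_N$. If $m(N)+\xi_N$ denotes its sequence of moments, then
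\begin{equation}\label{eq:rec}
p(N+1)-p(N)=\Phi\bigl(m(N)+\xi_N\bigr).
\end{equation}
\end{prop}

\begin{proof}
Let $0=t_0<\dots<t_n$ be the atoms of $\mu_N$, so that $n=\min(N+1,M)$, and let $\kappa_i=\theta T_N\mu_N(\{t_i\})$. Write $u=x^{N+1}$. Interlacing means that $t_{j-1}<u_j<t_j$ for all $j$. Multiply \eqref{eq:marg} and \eqref{eq:back}, both at level $N+1$, and keep the factors involving $u$. By the Markov property, the conditional density of $u$ given $x^1,\dots,x^N$ is proportional to the result, which is
\begin{equation}\label{eq:forward}
\Delta(u)\prod_{i=0}^n\prod_{j=1}^n|u_j-t_i|^{\kappa_i-1}.
\end{equation}
(For $N\ge M$ the powers of $1-u_j$ cancel.) Define $\nu_N=\sum_iw_i\delta_{t_i}$ by
\begin{equation}\label{eq:pf}
\frac{\prod_{j=1}^n(t-u_j)}{\prod_{i=0}^n(t-t_i)}=\sum_{i=0}^n\frac{w_i}{t-t_i},\qquad\text{that is,}\qquad w_i=\frac{\prod_j(t_i-u_j)}{\prod_{l\ne i}(t_i-t_l)}.
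\end{equation}
The $w_i$ sum to $1$ and are positive by interlacing. Conversely, for positive $w_i$ the sum in \eqref{eq:pf} has exactly one zero in each $(t_{j-1},t_j)$. Thus $u\mapsto w$ is a bijection onto the simplex. Since $\partial w_i/\partial u_j=w_i/(u_j-t_i)$, the Cauchy determinant formula gives
\[
\left|\det\Bigl[\frac{\partial w_i}{\partial u_j}\Bigr]_{i,j=1}^n\right|=\frac{w_1\cdots w_n\,\Delta(t_1,\dots,t_n)\,\Delta(u)}{\prod_{i,j=1}^n|u_j-t_i|}=\mathrm{const}\cdot\Delta(u),
\]
where the constant depends only on the $t_i$. Hence \eqref{eq:forward} turns into the Dirichlet density.

Finally, multiply the first identity in \eqref{eq:pf} by $t$ and set $t=1/z$:
\[
\frac{\prod_j(1-zu_j)}{\prod_i(1-zt_i)}=\int\frac{\nu_N(dx)}{1-zx}.
\]
Since $\sum_ju_j^k-\sum_it_i^k=p_k(N+1)-p_k(N)$, taking logarithms gives \eqref{eq:rec}.
\end{proof}

\subsection{Drift and noise}

Take random variables $s_0,s_1,\dots$, independent of each other and of the process, such that $\theta T_Ns_N$ has the Gamma distribution with shape $\theta T_N$ and scale $1$. Thus $s_N$ has mean $1$ and variance $(\theta T_N)^{-1}$. Let $\E_N$ be the conditional expectation given $x^1,\dots,x^N,s_0,\dots,s_{N-1}$. Martingale differences are understood with respect to this filtration. Writing $\Phi'$ for the Jacobian matrix, put
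\[
V(m)=(m_{k+l}-m_km_l)_{k,l},\qquad \Lambda=\Phi'\,V\,(\Phi')^\T,\qquad \Psi=\frac12\sum_{k,l}V_{kl}\,\partial_k\partial_l\Phi.
\]
After truncation, these are polynomials in $m_1,\dots,m_{2K}$.

\begin{prop}\label{prop:noise}
There are martingale differences $\eta_N=O_2(L^{-1/2})$ and $\zeta_N=\eta_N+O_2(L^{-1})$ such that
\begin{align}
p(N+1)-p(N)&=\Phi(m(N))+\frac{\Psi(m(N))}{\theta T_N+1}+\eta_N+O(L^{-3/2}),\label{eq:doob}\\
\E_N\,e^{\im c\cdot\zeta_N}&=\exp\left(-\frac{c^\T\Lambda(m(N))\,c}{2\theta T_N}+O\bigl(|c|^3L^{-2}\bigr)\right),\qquad c\in\R^K.\label{eq:char}
\end{align}
\end{prop}

\begin{proof}
A Dirichlet vector, multiplied by an independent Gamma variable of shape $\sum_i\kappa_i$, has independent Gamma coordinates of shapes $\kappa_i$. This applies conditionally to the weights of $\theta T_Ns_N\nu_N$. Let $f(x)=\sum_{k\le K}c_k(x^k-m_k(N))$. Then $\int f\,d\nu_N=c\cdot\xi_N$, $\int f\,d\mu_N=0$ and $\int f^2d\mu_N=c^\T V(m(N))c$. The Gamma characteristic function is $(1-\im t)^{-\kappa}$, and $\log(1-\im t)=-\im t+t^2/2+O(|t|^3)$ for all real $t$. Therefore
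\begin{equation}\label{eq:gamma}
\log\E_N\,e^{\im s_Nc\cdot\xi_N}=-\theta T_N\int\log\Bigl(1-\frac{\im f}{\theta T_N}\Bigr)d\mu_N=-\frac{c^\T V(m(N))\,c}{2\theta T_N}+O\bigl(|c|^3L^{-2}\bigr).
\end{equation}
This proves \eqref{eq:char} for $\zeta_N=s_N\,\Phi'(m(N))\,\xi_N$.

By the first equality in \eqref{eq:gamma}, the $j$th conditional cumulant of $s_N\,c\cdot\xi_N$ is $(j-1)!\,(\theta T_N)^{1-j}\int f^jd\mu_N$. Passing to moments and dividing by the moments of the independent factor $s_N$, we get
\begin{equation}\label{eq:mom}
\E_N\,\xi_N=0,\qquad \E_N\,\xi_N\xi_N^\T=\frac{V(m(N))}{\theta T_N+1},\qquad \E_N|\xi_N|^4=O(L^{-2}).
\end{equation}
Now let $\eta_N=p(N+1)-\E_N\,p(N+1)$. Both $m(N)$ and $m(N)+\xi_N$ lie in $[0,1]^K$, so Taylor's formula applies to \eqref{eq:rec} with uniform remainders. Together with \eqref{eq:mom}, the expansion to second order gives \eqref{eq:doob}, and the expansion to first order gives $\eta_N=\Phi'(m(N))\,\xi_N+O_2(L^{-1})$. It remains to note that $\xi_N=O_2(L^{-1/2})$ and $(s_N-1)\xi_N=O_2(L^{-1})$.
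\end{proof}

\section{Law of Large Numbers}\label{sec:lln}

\subsection{The limiting equation}

By \eqref{eq:doob} we expect $p(N)\approx L\psi(N/L)$, where $\psi'=\Phi(\psi/(a+y))$. This equation is solved by a change of variables. The function
\begin{equation}\label{eq:z}
z_y(v)=\frac1{X_y(v)}=\frac{(v+y)(v-a)}{v(v-\hat\alpha)}\qquad\text{satisfies}\qquad\partial_yz_y(v)=\frac{z_y(v)}{v+y},
\end{equation}
and it has a simple zero at $v=a$. Let $v_y(z)$ be its local inverse, and define
\[
v_y(z)=a+\sum_{k\ge1}\psi_k(y)z^k,\qquad \hat m(y)=\frac{\psi(y)}{a+y},\qquad \chi(z)=1+\sum_{k\ge1}\hat m_k(y)z^k=\frac{v_y(z)+y}{a+y}.
\]
Substituting $z=z_y(v)$ in a residue gives the Lagrange inversion formula: for $F$ analytic near $a$,
\begin{equation}\label{eq:lag}
k\,[z^k]F(v_y(z))=\Res_{v=a}\,X_y(v)^kF'(v).
\end{equation}

\begin{lemma}\label{lem:ode}
We have $\psi_k(0)=\hat M$ and
\[
\psi_k'(y)=\Phi_k(\hat m(y))=\Res_{v=-y}\frac{X_y(v)^k}{v+y}-1.
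\]
\end{lemma}

\begin{proof}
The first claim holds because $v_0(z)=a+\hat Mz/(1-z)$. Differentiating $v_y(z_y(v))=v$ in $y$, and using \eqref{eq:z} and \eqref{eq:Phi}, we get
\[
\partial_yv_y=-\frac{z\,\partial_zv_y}{v_y+y}=-z\,\partial_z\log\chi=\sum_{k\ge1}\Phi_k(\hat m(y))z^k.
\]
By \eqref{eq:lag}, $\Phi_k(\hat m(y))=-\Res_{v=a}X_y(v)^k/(v+y)$. The residues of $X_y(v)^k/(v+y)$ at $a$ and at $-y$ add up to $1$, since $X_y(\infty)=1$.
\end{proof}

\subsection{Concentration of moments: proof of Theorem \ref{thm:lln}}

The functions $\psi$, $\hat m$, $\Sigma$, and the matrices $A$, $U$ introduced below, are smooth in $(y,\hat\alpha,\hat M)$. For such a function $F$, let $F[N]$ denote its value at $(N/L,\alpha/L,M/L)$. Then
\[
F[N]=F(N/L)+o(1),\qquad F[N+1]=F[N]+L^{-1}F'[N]+O(L^{-2}),\qquad (a+y)[N]=T_N/L.
\]

\begin{lemma}\label{lem:conc}
We have $p(N)=L\psi[N]+O_2(1)$. Consequently $p^\circ(N)=O_2(1)$, and $P(m(N))=P(\hat m[N])+O_2(L^{-1})$ for every polynomial $P$ in finitely many moments.
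\end{lemma}

\begin{proof}
Let $\varepsilon_N=p(N)-L\psi[N]=T_N\bigl(m(N)-\hat m[N]\bigr)$. By \eqref{eq:doob} and Lemma \ref{lem:ode},
\[
\varepsilon_0=0,\qquad \varepsilon_{N+1}-\varepsilon_N=\Phi(m(N))-\Phi(\hat m[N])+\eta_N+O(L^{-1}).
\]
The arguments of $\Phi$ stay in a bounded set, on which polynomials are Lipschitz. Martingale differences are orthogonal, so $\sum_{n<N}\eta_n=O_2(1)$. Summing, we find
\[
\|\varepsilon_N\|_{L^2}\le\mathrm{const}\cdot\Bigl(1+L^{-1}\sum_{n<N}\|\varepsilon_n\|_{L^2}\Bigr).
\]
The discrete Gronwall inequality gives $\varepsilon_N=O_2(1)$. The other claims follow because $K$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
By \eqref{eq:dict}, \eqref{eq:doob} and Lemma \ref{lem:conc}, $\mathfrak D_k(N)=1+\Phi_k(\hat m[N-1])+O_2(L^{-1/2})$. This bounds the variance, and Lemma \ref{lem:ode} identifies the limit of the mean.
\end{proof}

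\section{Central Limit Theorems}\label{sec:clt}

We first construct the limit of $p^\circ(\lfloor Ly\rfloor)$ and find its covariance. Then we prove convergence, and finally we average over levels.

\subsection{Computation of covariances}

Differentiating \eqref{eq:Phi} in the direction of a sequence $q$ gives
\begin{equation}\label{eq:dPhi}
\langle\Phi'(\hat m(y))\,q\rangle(z)=-\frac1{\chi(z)}\sum_{k\ge1}q_kz^k.
\end{equation}
This identity determines both the noise and the drift of the limit. We start with the noise.

\begin{lemma}\label{lem:Sigma}
We have $\Lambda(\hat m(y))=\theta(a+y)\,\Sigma(y)$. Moreover, for $v_1,v_2$ near $a$ and $0\le y\le G$,
\begin{equation}\label{eq:total}
\sum_{k,l\ge1}\Sigma_{kl}(y)\,\frac{z_y(v_1)^k}{k}\,\frac{z_y(v_2)^l}{l}=-\frac1\theta\,\partial_y\log\Bigl[(a+y)\bigl(X_y(v_1)-X_y(v_2)\bigr)\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
Grouping the terms with the same $k+l$, we have
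\[
\sum_{k,l\ge1}V_{kl}(\hat m(y))\,z_1^kz_2^l=\frac{z_1\chi(z_1)-z_2\chi(z_2)}{z_1-z_2}-\chi(z_1)\chi(z_2).
\]
Divide by $(a+y)\chi(z_1)\chi(z_2)$ and use \eqref{eq:dPhi} in each variable. In terms of $r(z)=(v_y(z)+y)^{-1}=\sum_{n\ge0}r_nz^n$, the result is
\begin{equation}\label{eq:r}
\sum_{k,l\ge1}\frac{\Lambda_{kl}(\hat m(y))}{a+y}\,\frac{z_1^kz_2^l}{kl}=\frac{z_1r(z_2)-z_2r(z_1)}{z_1-z_2}-r_0=-\sum_{k,l\ge1}r_{k+l}\,z_1^kz_2^l.
\end{equation}
By \eqref{eq:lag}, and since there is no residue at infinity,
\[
nr_n=-\Res_{v=a}\frac{X_y(v)^n}{(v+y)^2}=\Res_{v=-y}\frac{X_y(v)^n}{(v+y)^2}.
\]
Comparison with \eqref{eq:Sigma} proves the first claim. For the second, put $z_i=1/X_y(v_i)$ in the middle expression of \eqref{eq:r}, and use $r(z_i)X_y(v_i)=-\partial_yX_y(v_i)$ and $r_0=(a+y)^{-1}$.
\end{proof}

The drift is the matrix $A(y)=\Phi'(\hat m(y))/(a+y)$. Let $U(y)$ be the matrix which sends $q\in\R^K$ to the coefficients of $(v-a),\dots,(v-a)^K$ in $\langle q\rangle(z_y(v))$. It is triangular with nonzero diagonal. By \eqref{eq:z} and \eqref{eq:dPhi},
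\begin{equation}\label{eq:U}
\partial_y\bigl(\langle q\rangle(z_y(v))\bigr)=\frac{\sum_kq_kz_y(v)^k}{v+y}=-\langle A(y)q\rangle(z_y(v)),\qquad\text{that is,}\qquad U'=-UA.
\end{equation}

By Lemmas \ref{lem:conc} and \ref{lem:Sigma}, $\Sigma(y)$ is a limit of the matrices $L\Lambda(m(N))/(\theta T_N)$, so it is positive semidefinite. Let $B(y)$ be the centered Gaussian process in $\R^K$ with independent increments and covariance matrix $\int_0^y\Sigma(s)\,ds$. Define
\begin{equation}\label{eq:P}
\mathcal P(y)=U(y)^{-1}\int_0^yU(s)\,dB(s),\qquad\text{so that}\qquad d\mathcal P=A\mathcal P\,dy+dB.
\end{equation}
For $y_1\le y_2$ its covariance is
\begin{equation}\label{eq:covP}
\E\,\mathcal P(y_1)\mathcal P(y_2)^\T=U(y_1)^{-1}\left(\int_0^{y_1}U\Sigma U^\T dy\right)\bigl(U(y_2)^{-1}\bigr)^\T.
\end{equation}

\begin{lemma}\label{lem:C}
For $y_1\le y_2$ we have $\E\,\mathcal P_k(y_1)\mathcal P_l(y_2)=C_{kl}(y_1,y_2)$.
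\end{lemma}

\begin{proof}
Let $S(v_1,v_2)$ be the integral of \eqref{eq:total} over $y\in[0,y_1]$. The middle matrix in \eqref{eq:covP} consists of the Taylor coefficients of $S$ at $(a,a)$. By \eqref{eq:lag}, $U(y)^{-1}$ sends the Taylor coefficients of a function $F$ to the numbers $\Res_{v=a}X_y^kF'$. Hence the covariance equals
\[
\frac1{(2\pi\im)^2}\oint\!\!\oint X_{y_1}(v_1)^kX_{y_2}(v_2)^l\,\partial_{v_1}\partial_{v_2}S\;dv_1dv_2,
\]
taken over any two small circles around $a$. The right side of \eqref{eq:total} is a $y$--derivative, and $X_0$ is a M\"obius map. Therefore
\[
\theta\,\partial_{v_1}\partial_{v_2}S=\partial_{v_1}\partial_{v_2}\log\frac{X_0(v_1)-X_0(v_2)}{X_{y_1}(v_1)-X_{y_1}(v_2)}=\frac1{(v_1-v_2)^2}-\frac{X'_{y_1}(v_1)X'_{y_1}(v_2)}{(X_{y_1}(v_1)-X_{y_1}(v_2))^2}.
\]
Take the circle of $v_2$ inside that of $v_1$, and so small that $|X_{y_1}(v_2)|>|X_{y_1}(v_1)|$. As a function of $v_1$, the contribution of the last fraction then expands into multiples of $X_{y_1}(v_1)^jX'_{y_1}(v_1)$ with $j\ge0$. These are derivatives, so they integrate to zero.

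What remains is the integrand of \eqref{eq:C}, which has no residue at infinity in either variable. Move the circle of $v_1$, and then that of $v_2$, through infinity to the contours of \eqref{eq:C}. Each move reverses the orientation, and the two signs cancel.
\end{proof}

\subsection{Linearization: proof of Theorem \ref{thm:clt1}}

\begin{lemma}\label{lem:lin}
We have
\begin{align}
\mathfrak D^\circ(N+1)&=\eta_N+L^{-1}A[N]\,p^\circ(N)+O_1(L^{-3/2}),\label{eq:lin1}\\
p^\circ(N)&=U[N]^{-1}\sum_{n<N}U[n+1]\,\zeta_n+O_1(L^{-1/2}).\label{eq:lin2}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:conc} and Taylor's formula,
\[
\Phi(m(N))=\Phi(\hat m[N])+L^{-1}A[N]\bigl(p(N)-L\psi[N]\bigr)+O_1(L^{-2}).
\]
By the same lemma, the term with $\Psi$ in \eqref{eq:doob} is deterministic up to $O_1(L^{-2})$. Centering \eqref{eq:doob} removes all deterministic terms and leaves \eqref{eq:lin1}.

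Next, \eqref{eq:U} gives $U[N+1](\mathrm{Id}+L^{-1}A[N])=U[N]+O(L^{-2})$. So \eqref{eq:lin1} implies
\[
U[N+1]\,p^\circ(N+1)=U[N]\,p^\circ(N)+U[N+1]\,\eta_N+O_1(L^{-3/2}).
\]
Summing from $p^\circ(0)=0$, we get \eqref{eq:lin2} with $\eta_n$ in place of $\zeta_n$. The differences $\zeta_n-\eta_n=O_2(L^{-1})$ are orthogonal, so the replacement costs $O_2(L^{-1/2})$.
\end{proof}

Both vectors of Theorem \ref{thm:clt1} are thus nearly linear in the $\zeta_n$. The next lemma covers them at once. Its proof is the usual product argument for martingale limit theorems.

\begin{lemma}\label{lem:gauss}
Let $c_n\in\R^K$, $0\le n\le GL$, be deterministic vectors with $\sum_n|c_n|^2=O(L)$. Then
\begin{equation}\label{eq:gauss}
\E\exp\Bigl(\im\sum_nc_n\cdot\zeta_n\Bigr)=\exp\Bigl(-\frac1{2L}\sum_nc_n^\T\,\Sigma[n]\,c_n\Bigr)+O(L^{-1/2}).
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma_n=c_n^\T\Sigma[n]c_n/(2L)$ and $Z_N=\exp\sum_{n<N}(\im c_n\cdot\zeta_n+\sigma_n)$. Since $\sum_n|\sigma_n|=O(1)$, the $Z_N$ are uniformly bounded. Lemmas \ref{lem:conc} and \ref{lem:Sigma} give $\Lambda(m(n))/(\theta T_n)=L^{-1}\Sigma[n]+O_1(L^{-2})$. As $|c_n|=O(L^{1/2})$, the exponent in \eqref{eq:char} is bounded, and we obtain
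\[
\E_n\,e^{\im c_n\cdot\zeta_n+\sigma_n}=1+O_1\bigl(|c_n|^2L^{-3/2}\bigr).
\]
Thus $\E Z_{n+1}-\E Z_n=O(|c_n|^2L^{-3/2})$. Summing over $n$ gives $\E Z_N=1+O(L^{-1/2})$, which proves \eqref{eq:gauss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt1}]
By \eqref{eq:lin1}, $L^{1/2}\mathfrak D^\circ(N)=L^{1/2}\zeta_{N-1}+O_1(L^{-1/2})$. Combining this with \eqref{eq:lin2}, for fixed reals $\lambda_i,\lambda'_i$ we get
\[
\sum_i\lambda_iL^{1/2}\mathfrak D^\circ_{k_i}(N_i)+\sum_i\lambda'_i\,\mathfrak P^\circ_{k'_i}(N'_i)=\sum_n(b_n+b'_n)\cdot\zeta_n+O_1(L^{-1/2}).
\]
Here, with $e_k$ the standard basis of $\R^K$,
\[
b_n=L^{1/2}\sum_i\lambda_i\one_{n=N_i-1}\,e_{k_i},\qquad b'_n=\sum_i\lambda'_i\one_{n<N'_i}\bigl(U[N'_i]^{-1}U[n+1]\bigr)^\T e_{k'_i}.
\]
At most $h$ of the $b_n$ are nonzero, and the $b'_n$ are bounded. So Lemma \ref{lem:gauss} applies to $c_n=b_n+b'_n$, and it remains to find the limit of $L^{-1}\sum_nc_n^\T\Sigma[n]c_n$.

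The terms quadratic in $b$ converge to $\sum_{i,j}\lambda_i\lambda_j\one_{N_i=N_j}\Sigma_{k_ik_j}(\hat N_i)$. The terms quadratic in $b'$ are Riemann sums for \eqref{eq:covP}, so they converge to the variance of $\sum_i\lambda'_i\mathcal P_{k'_i}(\hat N'_i)$, which Lemma \ref{lem:C} computes. The mixed terms add up to $O(L^{-1/2})$. Hence the joint characteristic function converges to that of the two independent Gaussian vectors in the theorem.
\end{proof}

\subsection{Integration over levels: proof of Theorem \ref{thm:clt2}}

\begin{proof}[Proof of Theorem \ref{thm:clt2}]
Extend $g\in L^2([0,G])$ by zero, let $g^{(N)}$ be its average over $[N/L,(N+1)/L]$, and put
\[
I^L_k(g)=L\int_0^Gg(y)\,\mathfrak D^\circ_k(\lfloor Ly\rfloor)\,dy=\sum_{N\le GL}g^{(N)}\mathfrak D^\circ_k(N),\qquad I_k(g)=\int_0^Gg\,d\mathcal P_k.
\]
We claim that
\begin{equation}\label{eq:Iconv}
\bigl(I^L_{k_i}(g_i)\bigr)_{i=1}^h\longrightarrow\bigl(I_{k_i}(g_i)\bigr)_{i=1}^h\quad\text{in distribution}.
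\end{equation}
By \eqref{eq:lin1}, $\mathfrak D^\circ(N+1)=\eta_N+O_1(L^{-1})$. Orthogonality of the $\eta_N$ and the Cauchy--Schwarz inequality then give, for any real numbers $d_N$,
\begin{equation}\label{eq:weights}
\E\,\Bigl|\sum_{N\le GL}d_N\,\mathfrak D^\circ_k(N)\Bigr|\le\mathrm{const}\cdot\Bigl(\frac1L\sum_{N\le GL}d_N^2\Bigr)^{1/2}.
\end{equation}
In particular $I^L_k(g)=O_1(\|g\|_{L^2})$ uniformly in $L$. Similarly, \eqref{eq:P} gives $I_k(g)=O_2(\|g\|_{L^2})$. Since $|\E e^{\im Y}-\E e^{\im Y'}|\le\E|Y-Y'|$, it suffices to prove \eqref{eq:Iconv} for step functions, and by linearity for the indicators of intervals $[0,t]$. But
\[
I^L_k(\one_{[0,t]})=\mathfrak P^\circ_k(\lfloor Lt\rfloor)+O_1(L^{-1/2}),\qquad I_k(\one_{[0,t]})=\mathcal P_k(t),
\]
so this case follows from Theorem \ref{thm:clt1} and Lemma \ref{lem:C}.

To find the covariance, use \eqref{eq:P} to write $I_k(g)$ as a Wiener integral:
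\[
I_k(g)=\int_0^Ge_k^\T\left(g(s)\,\mathrm{Id}+\int_s^Gg(y)A(y)U(y)^{-1}U(s)\,dy\right)dB(s).
\]
These variables are centered and jointly Gaussian. By the It\^o isometry and Fubini's theorem,
\[
\E\,I_k(g)I_l(\tilde g)=\int_0^Gg\tilde g\,\Sigma_{kl}\,dy+\int_0^G\!\!\int_0^Gg(y_1)\tilde g(y_2)\,\rho_{kl}(y_1,y_2)\,dy_1dy_2
\]
for a bounded kernel $\rho_{kl}$ which does not depend on $g,\tilde g$. Let $g$ and $\tilde g$ be the indicators of two disjoint intervals, the first to the left of the second. By Lemma \ref{lem:C}, the left side is the integral of $\partial_{y_1}\partial_{y_2}C_{kl}=R_{kl}$ over their product. Hence $\rho_{kl}=R_{kl}$ almost everywhere on $\{y_1<y_2\}$. By symmetry, $\rho_{kl}(y_1,y_2)=R_{lk}(y_2,y_1)$ almost everywhere on $\{y_1>y_2\}$. This gives \eqref{eq:cov2}.
\end{proof}

\section{Identification with the Gaussian Free Field}\label{sec:gff}

\subsection{One--dimensional integrals: proof of Theorem \ref{thm:gff1}}

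The next computation follows \cite[Section 4.6]{BG}. We include it for completeness.

\begin{lemma}\label{lem:gff}
The families $\bigl(k\,\mathcal K_{k-1}(y)\bigr)$ and $\bigl(\mathcal P_k(y)\bigr)$, indexed by $1\le k\le K$ and $0<y\le G$, have the same law.
\end{lemma}

\begin{proof}
Both families are centered Gaussian, so we compare covariances. Put $Q_y(v)=|v-a|^2-a\hat M-\hat M|v|^2/y$. Expanding in partial fractions, we find
\[
X_y(v)=1+\frac1{a+y}\left(\frac{a\hat M}{v-a}-\frac{y(y+\hat\alpha)}{v+y}\right),\qquad \operatorname{Im}X_y(v)=\frac{y\,Q_y(v)\operatorname{Im}v}{|v+y|^2\,|v-a|^2}.
\]
The function $Q_y$ is positive at $0$ and $-y$ and negative at $a$, and for $v\ne0$ it increases strictly in $y$. So the inequalities $Q_y>0$ define strictly nested discs on the Riemann sphere, each containing the corresponding point $-y$ but not $a$. For $y_1<y_2$ their positively oriented boundaries can serve as the contours in \eqref{eq:C}. The point $\infty$ needs no special care: the coordinate $1/(a-v)$ preserves $\mathbb H$, $\mathsf g$ and $dv_1dv_2/(v_1-v_2)^2$, and in it the discs are bounded and depend smoothly on $y$.

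As $u$ increases, $\Omega(u,y)$ traces the upper half $\gamma_y$ of the boundary, with the region $\operatorname{Im}X_y>0$ on its left. The whole positively oriented boundary is therefore $\gamma_y$ followed by its mirror image run backwards, and $X_y(\bar v)=X_y(v)$ on it. Let $y_1<y_2$. Since $\mathsf g$ vanishes at the ends of the arcs, two integrations by parts give
\begin{align*}
kl\;\E\,\mathcal K_{k-1}(y_1)\mathcal K_{l-1}(y_2)&=\frac1{\pi\theta}\int_{\gamma_{y_1}}\!\int_{\gamma_{y_2}}\mathsf g(v_1,v_2)\;d\bigl(X_{y_1}(v_1)^k\bigr)\,d\bigl(X_{y_2}(v_2)^l\bigr)\\
&=\frac1{\pi\theta}\int_{\gamma_{y_1}}\!\int_{\gamma_{y_2}}X_{y_1}(v_1)^kX_{y_2}(v_2)^l\;d_{v_1}d_{v_2}\mathsf g,
\end{align*}
where
\[
d_{v_1}d_{v_2}\mathsf g=-\frac1{4\pi}\left(\frac{dv_1dv_2}{(v_1-v_2)^2}-\frac{dv_1d\bar v_2}{(v_1-\bar v_2)^2}-\frac{d\bar v_1dv_2}{(\bar v_1-v_2)^2}+\frac{d\bar v_1d\bar v_2}{(\bar v_1-\bar v_2)^2}\right).
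\]
The four terms assemble into the integral over the two full boundaries, and the result is $C_{kl}(y_1,y_2)$.

The case $y_1=y_2$ follows by letting $y_2\downarrow y_1$ in the first line. Indeed, parametrize the half--circles by angle in the coordinate $1/(a-v)$. Then $\mathsf g$ converges almost everywhere, and it stays bounded in $L^2$ because its singularities are logarithmic. Lemma \ref{lem:C} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gff1}]
Since $\int_0^1u^k\one_{x<u}\,du=(1-x^{k+1})/(k+1)$, we have
\begin{equation}\label{eq:height}
\int_0^1u^k\,\mathcal H^\circ_L(u,y)\,du=-\frac{\mathfrak P^\circ_{k+1}(\lfloor Ly\rfloor)}{k+1},\qquad
\int_0^1u^k\,\mathcal W^\circ_L(u,y)\,du=-\frac{L\,\mathfrak D^\circ_{k+1}(\lfloor Ly\rfloor)}{k+1}.
\end{equation}
Theorem \ref{thm:clt1} now gives joint convergence and independence. Lemmas \ref{lem:C} and \ref{lem:gff} identify the second limit, because an overall sign does not change a centered Gaussian law. The first limit has covariances
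\begin{equation}\label{eq:cov1d}
\one_{\hat N_i=\hat N_j}\,\frac{\Sigma_{k_i+1,k_j+1}(\hat N_i)}{(k_i+1)(k_j+1)}.
\end{equation}
On the other hand, \eqref{eq:P} gives
\[
\delta^{-1/2}\bigl(\mathcal P(y+\delta)-\mathcal P(y)\bigr)=\delta^{-1/2}\bigl(B(y+\delta)-B(y)\bigr)+O_2(\delta^{1/2}).
\]
The covariance matrix of the first term on the right tends to $\Sigma(y)$, and for distinct values of $y$ these terms are independent once $\delta$ is small. By Lemma \ref{lem:gff}, the rescaled increments of $\mathcal K$ thus converge to the centered Gaussian vector with covariances \eqref{eq:cov1d}.
\end{proof}

\subsection{Two--dimensional integrals: proof of Theorem \ref{thm:gff2}}

\begin{proof}[Proof of Theorem \ref{thm:gff2}]
By Lemma \ref{lem:gff} we may assume that $\mathcal K_k=\mathcal P_{k+1}/(k+1)$. Integrating by parts in \eqref{eq:Z}, with $\mathcal P(0)=0$ and $g(G)=0$, we get
\[
\mathfrak Z_{g,k}=-\frac{I_{k+1}(g)}{k+1}.
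\]
The right side is $O_2(\|g\|_{L^2})$, and smooth functions vanishing at $G$ are dense in $L^2([0,G])$. So this formula defines the continuous extension. It agrees with the extension by almost sure limits in \cite{GZ}, because mean square convergence implies almost sure convergence along a subsequence.

By \eqref{eq:height}, the first vector of the theorem has components $-I^L_{k_i+1}(g_i)/(k_i+1)$. For the second vector, let $\tilde g$ be Lipschitz and put $g=\tilde g-\tilde g(G)$. Since $\mathfrak P_{k+1}(n)=\sum_{N\le n}\mathfrak D_{k+1}(N)$, formula \eqref{eq:height} gives
\[
-\int_0^G\!\!\int_0^1u^k\tilde g'(y)\,\mathcal H^\circ_L(u,y)\,du\,dy=-\frac1{k+1}\sum_{N\le GL}g(N/L)\,\mathfrak D^\circ_{k+1}(N)=-\frac{I^L_{k+1}(g)}{k+1}+O_1(L^{-1}).
\]
The last step is \eqref{eq:weights} with $d_N=g(N/L)-g^{(N)}=O(L^{-1})$. The joint convergence now follows from \eqref{eq:Iconv}.
\end{proof}

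\begin{thebibliography}{GZ}

\bibitem[An]{An} G.~W.~Anderson, A short proof of Selberg's generalized beta formula, \emph{Forum Math.} 3 (1991), 415--417.

\bibitem[BX]{BX} Z.~Bao and R.~Xu, Secular dynamics and the LFL for $\beta$ corner process, arXiv:2611.15096.

\bibitem[Bo]{Bo} A.~Borodin, CLT for spectra of submatrices of Wigner random matrices, \emph{Mosc. Math. J.} 14 (2014), 29--38.

\bibitem[BG]{BG} A.~Borodin and V.~Gorin, General $\beta$--Jacobi corners process and the Gaussian Free Field, \emph{Comm. Pure Appl. Math.} 68 (2015), 1774--1844. arXiv:1305.3627.

\bibitem[Bu]{Bu} A.~Bufetov, Kerov's interlacing sequences and random matrices, \emph{J. Math. Phys.} 54 (2013), 113302. arXiv:1211.1507.

\bibitem[DK]{DK} E.~Dimitrov and A.~Knizel, Asymptotics of discrete $\beta$--corners processes via two-level discrete loop equations, \emph{Probab. Math. Phys.} 3 (2022), 247--342. arXiv:1905.02338.

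\bibitem[Di]{Di} A.~L.~Dixon, Generalization of Legendre's formula $KE'-(K-E)K'=\frac12\pi$, \emph{Proc. London Math. Soc.} (2) 3 (1905), 206--224.

\bibitem[ES]{ES} L.~Erd\H{o}s and D.~Schr\"oder, Fluctuations of rectangular Young diagrams of interlacing Wigner eigenvalues, arXiv:1608.05163.

\bibitem[FR]{FR} P.~J.~Forrester and E.~M.~Rains, Interpretations of some parameter dependent generalizations of classical matrix ensembles, \emph{Probab. Theory Related Fields} 131 (2005), 1--61. arXiv:math-ph/0211042.

\bibitem[FH]{FH} K.~Fujie and T.~Hasebe, The spectra of principal submatrices in rotationally invariant Hermitian random matrices and the Markov--Krein correspondence, arXiv:2103.09025.

\bibitem[GH]{GH} V.~Gorin and J.~Huang, Dynamical loop equation, arXiv:2205.15785.

\bibitem[GZ]{GZ} V.~Gorin and L.~Zhang, Interlacing adjacent levels of $\beta$--Jacobi corners processes, \emph{Probab. Theory Related Fields} 172 (2018), 915--981. arXiv:1612.02321.

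\bibitem[Hu]{Hu} J.~Huang, Height fluctuations of random lozenge tilings through nonintersecting random walks, arXiv:2011.01751.

\bibitem[Ke]{Ke} S.~Kerov, Interlacing measures, in \emph{Kirillov's Seminar on Representation Theory}, Amer. Math. Soc. Transl. Ser. 2, vol. 181 (1998), 35--83.

\bibitem[So]{So} S.~Sodin, Fluctuations of interlacing sequences, arXiv:1610.02690.

\end{thebibliography}

\end{document}
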